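\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Av}{Av}

\title{Risk reversal is unavoidable:\\ the price of monotone estimation under convex constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A statistician who learns that the parameter lies in a smaller convex set would like to know that using this information cannot raise the risk. Al-Ghattas (2026) showed that constrained least squares gives no such assurance, called the failure \emph{risk reversal}, and asked for procedures that avoid it. We prove that no constraint-respecting procedure avoids it. In dimension $d\ge2$, every family of estimators with values in their constraint sets exhibits risk reversal by a universal factor, in every model that is continuous in total variation.

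We then find what it costs to avoid risk reversal in the Gaussian sequence model, when estimators may randomize and leave the constraint set. Suppose that, like least squares, they do not use the noise level $\sigma$. As $\sigma\to\infty$, the best monotone procedure exceeds the minimax risk by a factor of exactly $d+1$. On balls of radius $r$ with $\sigma\sqrt{\log d}\le r\le\sigma\sqrt d$, the best monotone risk has order $\sigma r\sqrt d$, although risk $r^2$ is otherwise attainable. On Sobolev ellipsoids of smoothness $\alpha<1/2$, the optimal monotone rate is the slow rate $n^{-\alpha}$ of Birg\'e and Massart, in place of $n^{-2\alpha/(2\alpha+1)}$.

Knowing $\sigma$ does not remove the conflict. In high dimension, every procedure that is minimax rate-optimal on all convex sets exhibits risk reversal by a constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many statistical methods take a constraint set as an input. Constrained least squares, constrained maximum likelihood and Bayes rules with a truncated prior all turn a set of candidate parameters into an estimator. It is natural to ask that such a method be monotone: a smaller set that still contains the truth should never give a larger risk.

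\citet{AG} showed that the least squares estimator (LSE) is not monotone, even for planar convex sets and Gaussian noise. That paper closes with two questions. Can one design principled procedures that avoid risk reversal? Does the phenomenon persist for likelihood estimators that are not Euclidean projections?

We answer both questions through lower bounds that apply to all procedures. Risk reversal occurs for every method that respects the constraint, and for every method that attains minimax rates in high dimension. Monotone procedures do exist, and we determine their optimal risk in two regimes.

\subsection{Problem Setup}

All constraint sets are nonempty compact convex subsets of $\R^d$. A \emph{procedure} assigns to each such set $\Theta$ an estimator $\hat\theta_\Theta$ with values in $\R^d$. Estimators may be randomized, and no regularity in $\Theta$ is assumed. Except in Theorem~\ref{thm:proper}, we observe
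\[
Y=\theta+\sigma Z,\qquad Z\sim N(0,I_d),
\]
and write $R_\sigma(\theta;\Theta)=\E\|\hat\theta_\Theta(Y)-\theta\|^2$. In statements involving several noise levels, the same estimators are used at all of them, as is the case for the LSE. In statements about a single level, the estimators may depend on $\sigma$.

A procedure is \emph{$\eta$-monotone} at level $\sigma$ if
\[
R_\sigma(\theta;\Theta_S)\le(1+\eta)R_\sigma(\theta;\Theta_L)
\qquad\text{whenever }\theta\in\Theta_S\subseteq\Theta_L .
\]
It is \emph{monotone} if this holds with $\eta=0$, that is, if it has no risk reversal. We compare the minimax risk $M_\sigma(\Theta)$ over $\Theta$ with
\[
\Rbar_\sigma(\Theta):=\sup_{x\in\R^d}\ \sup_{\theta\in\Theta+x}R_\sigma(\theta;\Theta+x).
\]

\begin{remark}[The supremum over translates]
The minimax risk is translation invariant. For a translation equivariant procedure, $\Rbar_\sigma(\Theta)$ is the usual worst-case risk. The supremum over $x$ excludes the device of tuning one estimator to one set and using it for every constraint.
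\end{remark}

We write $B(x,r)$ for a closed ball, $\rad(\Theta)$ for the circumradius, $w(\Theta)=\E\max_{x\in\Theta}\ip{Z}{x}$ for the Gaussian width, and $\phi_\sigma$ for the $N(0,\sigma^2I_d)$ density. The letters $c$ and $C$ denote positive absolute constants.

\subsection{Risk reversal: every constraint-respecting procedure}

In dimension one the LSE is monotone, since it clips $Y$ to an interval. From dimension two on, a single finite list of examples defeats every procedure that respects the constraint.

\begin{theorem}\label{thm:proper}
There are a constant $\gamma>0$ and finitely many triples $\theta^j\in\Theta_S^j\subsetneq\Theta_L^j$ in the unit disc $D\subset\R^2$ with the following property. Let $d\ge2$, and let $\psi:\R^2\to\R^d$ be an affine map that multiplies distances by $\lambda>0$. Let $(P_\theta)_{\theta\in\psi D}$ be any statistical model whose members are within total variation distance $\gamma$ of each other. For any estimators $\hat\theta_\Theta$ with values in $\Theta$, there is a $j$ such that the squared-error risks satisfy
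\[
R(\psi\theta^j;\psi\Theta_S^j)\ \ge\ R(\psi\theta^j;\psi\Theta_L^j)+\gamma\lambda^2 .
\]
\end{theorem}

These risks are at most $4\lambda^2$, so the reversal is by a factor of at least $1+\gamma/4$. The hypothesis holds for all large $\sigma$ in any location model $Y=\theta+\sigma W$ in which $W$ has a density. It also holds for small $\lambda$ in any model that is continuous in total variation at an interior parameter. Thus the constrained maximum likelihood estimator exhibits risk reversal in all such models, including the Laplace model raised by \citet{AG}. So do posterior means. In the Gaussian model so does every family of admissible estimators, because projecting onto $\Theta$ improves any estimator that leaves $\Theta$.

\subsection{Risk reversal: the price of avoiding it}

The estimator $\hat\theta_\Theta=Y$ is monotone, but makes no use of the constraint. We ask how well a monotone procedure can do. The diverging-noise limit has an exact answer.

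\begin{theorem}\label{thm:price}
For every $d\ge1$,
\[
\min\ \sup_{\Theta}\ \limsup_{\sigma\to\infty}\ \frac{\sup_{\theta\in\Theta}R_\sigma(\theta;\Theta)}{M_\sigma(\Theta)}=d+1,
\]
where the minimum is over procedures that are monotone at all noise levels, and the supremum is over sets with more than one point.
\end{theorem}

Our main result shows that the loss persists at finite noise, even when the constraint set is much wider than $\sigma$ in every direction.

\begin{theorem}\label{thm:slow}
Let $d\ge2$ and let $\Theta$ contain a ball of radius $r$. If a procedure is $d^{-2}$-monotone at every level in $[\sigma,2\sigma]$, then
\[
\sup_{\tau\in[\sigma,2\sigma]}\Rbar_\tau(\Theta)\ \ge\ c\,\min\Big\{\sigma r\sqrt d,\ \ \sigma^2d,\ \ r^2\sqrt{d/\log d}\Big\}.
\]
\end{theorem}

For a ball, the first term is of order $\sigma w(\Theta)$. This is the ``slow rate'' that one obtains for the LSE by bounding the noise over the whole constraint set, without localization. For monotone procedures it is the true rate. To state this, let $M^{\uparrow}_\sigma(\Theta)$ be the infimum of $\sup_{\tau\in[\sigma,2\sigma]}\Rbar_\tau(\Theta)$ over procedures that are monotone at all levels.

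\begin{corollary}\label{cor:rates}
\textup{(i)} If $d\ge2$ and $r\ge\sigma\sqrt{\log d}$, then
$M^\uparrow_\sigma(B(0,r))\asymp\min\{\sigma r\sqrt d,\ \sigma^2d\}$.

\textup{(ii)} Let $\mathcal E_\alpha=\{\theta\in\R^n:\sum_j j^{2\alpha}\theta_j^2\le n\}$. With constants depending only on $\alpha$,
\[
\frac1n M^\uparrow_1(\mathcal E_\alpha)\asymp
\begin{cases}
n^{-\alpha},&0<\alpha<1/2,\\
n^{-2\alpha/(2\alpha+1)},&\alpha>1/2 .
\end{cases}
\]
\end{corollary}

Without monotonicity, the ball admits risk $r^2$, and the ellipsoid has minimax rate $n^{-2\alpha/(2\alpha+1)}$ for every $\alpha>0$ \citep{Pinsker,Tsybakov}. These are attained by a constant estimator and by a projection estimator, neither of which needs the exact value of $\sigma$. On Sobolev ellipsoids, monotonicity therefore costs only a constant factor in the Donsker range $\alpha>1/2$, and a power of $n$ when $\alpha<1/2$.

\subsection{Risk reversal when the noise level is known}

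Theorem~\ref{thm:slow} requires the procedure to work over a range of noise levels. The next result drops this requirement.

\begin{theorem}\label{thm:known}
Let $d\ge2$ and let $\Theta$ contain a ball of radius $r$. If a procedure is $d^{-2}$-monotone at level $\sigma$, then
$\Rbar_\sigma(\Theta)\ge c\min\{\sigma^2,\ r^2\sqrt{d/\log d}\}$.
\end{theorem}

Every monotone procedure thus misses the minimax risk on some set by a factor of at least $c\sqrt{d/\log d}$. Conversely, rate-optimality forces a reversal whose size does not depend on the dimension.

\begin{corollary}\label{cor:optimal}
Let $A\ge1$ and $d\ge k:=\lceil CA^2\log(2A)\rceil$. If $\Rbar_\sigma(\Theta)\le A\,M_\sigma(\Theta)$ for all $\Theta$, then there are $\theta\in\Theta_S\subsetneq\Theta_L$ with
$R_\sigma(\theta;\Theta_S)>(1+k^{-2})R_\sigma(\theta;\Theta_L)$.
\end{corollary}

Section~\ref{sec:analysis} develops the tools behind these results, and Section~\ref{sec:proofs} contains the proofs.

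\subsection{Related literature}

The closest work is \citet{AG}, which treats projection estimators and links their diverging-noise risk to exposed faces. Earlier, \citet{KR} and \citet{JFH} observed that stronger regularization can increase the degrees of freedom of least squares. Work on restricted parameter spaces, reviewed by \citet{MS}, typically fixes the constraint and compares estimators. For example, \citet{Hartigan} proved that the Bayes rule for the uniform prior on a convex set dominates $Y$. We are not aware of earlier lower bounds for all procedures that are monotone in the constraint.

\citet{Chatterjee} characterized the risk of the LSE and showed that it can be far from minimax; see also \citet{PN}. \citet{Neykov} constructed a procedure that is rate-optimal on every bounded convex set, and Corollary~\ref{cor:optimal} applies to it. The rate $n^{-\alpha}$ goes back to \citet{BM}, where it is a limitation of minimum contrast estimators. Corollary~\ref{cor:rates} shows that it limits every monotone procedure. The situation differs from monotonicity in the sample size, which \citet{Bousquet} showed can be imposed on classifiers at little cost.

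Our proofs borrow from the theory of selections of convex bodies. \citet{PY} averaged a selection with invariant means to show that the Steiner point has the least Lipschitz constant. \citet{BKLLS} adapted that argument to nested convex body chasing, and showed that the Steiner point can travel a distance of order $d$ along nested subsets of the unit ball. We use the same averaging over translations, and this $d$-fold movement is the geometric source of the constant in Theorem~\ref{thm:price}. The finite-noise bounds need a different argument, because an estimator can then adapt to the data.

\section{Risk of monotone procedures}\label{sec:analysis}

Since $(\R^d,+)$ is abelian, it carries an \emph{invariant mean}. This is a positive linear functional $f\mapsto\Av_xf(x)$, defined on all bounded functions on $\R^d$, that is translation invariant and maps $1$ to $1$ \citep[Proposition~1.2]{PY}. We fix one throughout. We also write $\xi$ for a vector equal to $\pm e_1$ with equal probabilities, independent of $Y$.

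\subsection{Diverging-noise regime}\label{sec:diverging}

When the data carry no information, an estimator is just a random point, and its risk is a quadratic function of $\theta$.

\begin{proposition}\label{prop:quadratic}
For each $\Theta$ contained in some unit ball, let
$Q_\Theta(\theta)=\|\theta\|^2-2\ip{m_\Theta}{\theta}+s_\Theta$
be nonnegative on $\R^d$. Suppose that $Q_{\Theta_S}(\theta)\le Q_{\Theta_L}(\theta)$ whenever $\theta\in\Theta_S\subseteq\Theta_L$. Then
\[
\sup_xQ_{B(x,1)}(x)\ge d
\qquad\text{and}\qquad
\sup_x\sup_{\theta\in B(x,1)}Q_{B(x,1)}(\theta)\ge d+1 .
\]
\end{proposition}

The mean $m_\Theta$ must move as the facets of a polytope are pushed out one at a time. Each movement harms some parameter in the smaller set, and monotonicity can be restored only by adding variance. The required variance is $d$ times what a point of the ball can have.

The bound is attained by clipping in every direction. Let $du$ be the uniform probability measure on the unit sphere, and let $t_u(y)$ be the point of the interval $\{\ip ux:x\in\Theta\}$ nearest to $\ip uy$. Define
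\begin{equation}\label{eq:sliced}
m(y)=d\int t_u(y)\,u\,du,\qquad
v(y)=d\int t_u(y)^2\,du-\|m(y)\|^2,\qquad
\hat\theta_\Theta=m(Y)+\sqrt{v(Y)}\,\xi .
\end{equation}

\begin{proposition}\label{prop:sliced}
The procedure \eqref{eq:sliced} is well defined and monotone at all levels, and
\[
\Rbar_\sigma(\Theta)\le\min\{(d+1)\rad(\Theta)^2,\ d\sigma^2\}.
\]
\end{proposition}

Two-point testing gives $M_\sigma(\Theta)\ge c\min\{\rad(\Theta)^2,\sigma^2\}$. So this procedure is within a factor $Cd$ of minimax for all $\Theta$ and $\sigma$.

\subsection{Finite-noise regime}\label{sec:finite}

We begin with a monotone procedure that attains the slow rate. Fix an orthogonal projection $\Pi$ whose kernel has dimension $k$. For each $\Theta$ choose any $a_\Theta\in\Pi\Theta$, and set
\begin{equation}\label{eq:farthest}
v(y)=\max_{x\in\Theta}\|\Pi(y-x)\|^2-\|\Pi y-a_\Theta\|^2,\qquad
\hat\theta_\Theta=(I-\Pi)Y+a_\Theta+\sqrt{v(Y)}\,\xi .
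\end{equation}

\begin{proposition}\label{prop:farthest}
The procedure \eqref{eq:farthest} is monotone at all levels, and
\[
\Rbar_\sigma(\Theta)\le k\sigma^2+\diam(\Pi\Theta)^2+2\sigma w(\Pi\Theta).
\]
\end{proposition}

Both \eqref{eq:sliced} and \eqref{eq:farthest} add noise on purpose. Their role is to show that the lower bounds are sharp.

The lower bound alternates two steps. Moving the parameter from the center of a body to a random point at distance about $\delta\sqrt d$ raises the risk by about $d\delta^2$. Monotonicity then lets us return the parameter to the center without lowering the risk, at the cost of enlarging the body. The enlargement needed is only about $\delta\sqrt{\log d}$, far less than the distance moved, so the two steps can be repeated many times.

For the rest of this subsection, $\sigma=1$, $r>0$, and $d$ exceeds a large absolute constant. Put
\begin{equation}\label{eq:parameters}
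N=2d^{10},\quad b=4\sqrt{\log N},\quad
\delta=\frac{\min\{r,\sqrt{\log d}\}}{100\sqrt d},\quad
J=\Big\lfloor\min\Big\{\frac r{4b\delta},\frac1{\delta^2},d\Big\}\Big\rfloor .
\end{equation}
Then $J\ge1$. Define noise levels $\tau_j\in[1,\sqrt2]$ by $\tau_j^2=2-j\delta^2$ for $0\le j\le J$. We use a finite set of test directions that imitates a Gaussian vector.

\begin{lemma}\label{lem:design}
There is a list $\zeta_1,\dots,\zeta_N\in\R^d$, invariant under negation, with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $\|\zeta_i\|\le2\sqrt d$ for all $i$, and $\avg\ip u{\zeta_i}^2\ge0.9$ for every unit vector $u$.
\item[\textup{(b)}] For every unit vector $u$, at most $2d$ indices satisfy $|\ip u{\zeta_i}|>b$.
\item[\textup{(c)}] For $1\le j\le J$, $x\in\R^d$ and $\|y\|\le4\sqrt d$,
\[
\avg\|x-\delta\zeta_i\|^2\phi_{\tau_j}(y-\delta\zeta_i)\ge\Big(1-\frac1d\Big)
\bigg\{\Big\|x-\frac{\delta^2y}{\tau_{j-1}^2}\Big\|^2+\frac{d\delta^2\tau_j^2}{\tau_{j-1}^2}\bigg\}\phi_{\tau_{j-1}}(y).
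\]
\end{enumerate}
\end{lemma}

The first step concerns a single estimator, whose risk function at level $\tau$ we denote by $R_\tau(\cdot)$.

\begin{lemma}\label{lem:spread}
\textup{(i)} If $1\le j\le J$ and $\max\{R_{\tau_{j-1}}(0),R_2(0)\}\le V\le d/100$, then
\[
\avg R_{\tau_j}(\delta\zeta_i)\ge R_{\tau_{j-1}}(0)+\frac{d\delta^2}2-\frac{2V}d .
\]
\textup{(ii)} If $r\le1$ and $R_1(0)\le1/100$, then $\avg R_1(\delta\zeta_i)\ge R_1(0)+d\delta^2/2$.
\end{lemma}

For the second step, let $\eps=\delta/d$. For $\rho\in[r/4,r/2]$ and $\omega\in\{-1,1\}^N$, define
\[
\Theta(\rho,\omega)=\Big\{x:\ \ip xu\le\rho+\eps\sum_{i:\,\omega_i=1}\big(|\ip u{\zeta_i}|-b\big)_+\ \text{ for all unit vectors }u\Big\}.
\]
One can picture a ball with small bumps in the directions $\pm\zeta_i$ for which $\omega_i=1$. By Lemma~\ref{lem:design}(a) and (b), the sum is at most $4d^{3/2}$. Since $4\delta\sqrt d\le r/25$,
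\begin{equation}\label{eq:sandwich}
\{t\zeta_i:0\le t\le2\delta\}\subseteq B(0,r/4)\subseteq\Theta(\rho,\omega)\subseteq B(0,r).
\end{equation}
A bump in direction $\zeta_i$ makes room for a translation along $\zeta_i$. A procedure might try to react to that one bump. The next lemma shows that when $\omega$ is uniformly random, no risk function can single out the directions that carry bumps.

\begin{lemma}\label{lem:signs}
Let $\tau\ge1$ and $t\in[0,\delta]$. Let $\mathcal R$ be the set of risk functions, at level $\tau$, of all estimators with $R(2\delta\zeta_i)\le V$ for every $i$. Then
\[
\E_\omega\sup_{R\in\mathcal R}\Big|\avg\omega_iR(t\zeta_i)\Big|\le\frac{V+d\delta^2}{d^3}.
\]
\end{lemma}

\begin{proposition}\label{prop:recenter}
Let a procedure be $d^{-2}$-monotone at level $\tau\ge1$. Suppose that $R_\tau(\theta;\Theta)\le V$ whenever $\theta\in\Theta$ and $\Theta$ lies in a ball of radius $r$. For $t\in[0,\delta]$, put
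\[
F_\tau(\rho,t)=\avg\E_\omega\Av_xR_\tau\big(t\zeta_i+x;\ \Theta(\rho,\omega)+x\big)\in[0,V].
\]
Then, for $r/4\le\rho\le r/2-b\delta$,
\[
F_\tau(\rho+b\delta,0)\ge F_\tau(\rho,\delta)-\delta^2-2V/d .
\]
\end{proposition}

\begin{remark}[The tolerance must be polynomially small]
Let $o_\Theta$ be the circumcenter, and consider $\hat\theta_\Theta=o_\Theta+\sqrt A\,\rad(\Theta)\,\xi$. Its risk is at most $(1+A)\rad(\Theta)^2$. If $\Theta_S\subseteq\Theta_L$ have circumcenters at distance $\Delta$, then $\rad(\Theta_L)^2\ge\rad(\Theta_S)^2+\Delta^2$. On $\Theta_S$, the risk under $\Theta_S$ therefore exceeds that under $\Theta_L$ by at most $2\Delta\rad(\Theta_S)-A\Delta^2\le\rad(\Theta_S)^2/A$. The procedure is thus $A^{-2}$-monotone. Hence the tolerance $d^{-2}$ in Theorems~\ref{thm:slow} and~\ref{thm:known} cannot be replaced by one of larger order than $(\log d)/d$.
\end{remark}

\section{Proofs}\label{sec:proofs}

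\subsection{Proofs of results in Section~\ref{sec:intro}}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
For each planar $\Theta$ contained in some unit disc, let $\mathcal C_\Theta$ be the set of pairs $(\E X,\E\|X\|^2)$, where $X$ is a random point of $\Theta$. This is the convex hull of a compact set, so $\mathcal C=\prod_\Theta\mathcal C_\Theta$ is compact. Each point of $\mathcal C$ defines quadratics $Q_\Theta(\theta)=\E\|X-\theta\|^2$ with $Q_{B(x,1)}(x)\le1$. By Proposition~\ref{prop:quadratic} with $d=2$, they are not monotone.

Hence the open sets $\{Q_{\Theta_S}(\theta)>Q_{\Theta_L}(\theta)\}$, indexed by triples $\theta\in\Theta_S\subsetneq\Theta_L$, cover $\mathcal C$. Choose a finite subcover. The largest of the corresponding differences is continuous and positive on $\mathcal C$, so it is at least some $g>0$. Rescale the triples, and $g$ with them, so that they lie in $D$. Put $\gamma=g/9$.

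Now take a model and estimators as in the statement. Applying $\psi^{-1}$, we may assume that $\psi$ is the identity. Define $Q_\Theta$ from the law of $\hat\theta_\Theta$ under $P_0$. Losses lie in $[0,4]$, so $|R(\theta;\Theta)-Q_\Theta(\theta)|\le4\gamma$. Some triple therefore has a risk difference of at least $g-8\gamma=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
The circumcenter gives $M_\sigma(\Theta)\le\rad(\Theta)^2$. It is also the mean of a prior supported on points of $\Theta$ at distance $\rad(\Theta)$ from it. The Bayes risk of this prior tends to $\rad(\Theta)^2$ as $\sigma\to\infty$, because the total variation distances tend to zero. Hence $M_\sigma(\Theta)\to\rad(\Theta)^2$, and Proposition~\ref{prop:sliced} gives the upper bound.

For the lower bound, take a monotone procedure and assume that
\[
A:=\sup_x\limsup_{\sigma\to\infty}\sup_{\theta\in B(x,1)}R_\sigma(\theta;B(x,1))<\infty .
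\]
We must show that $A\ge d+1$. Let $\Theta$ lie in a unit ball, and fix $\theta_0\in\Theta$. Monotonicity gives $\limsup_\sigma R_\sigma(\theta_0;\Theta)\le A$. For each $\theta$, with $a=(\theta-\theta_0)/\sigma$,
\[
\sup_y\frac{|\phi_\sigma(y-\theta)-\phi_\sigma(y-\theta_0)|}{\phi_{2\sigma}(y-\theta_0)}
=2^d\sup_ze^{-3\|z\|^2/8}\big|e^{\ip za-\|a\|^2/2}-1\big|\longrightarrow0 .
\]
Since $R_{2\sigma}(\theta_0;\Theta)$ is eventually bounded, it follows that
\[
R_\sigma(\theta;\Theta)-\E\|\hat\theta_\Theta(\theta_0+\sigma Z)-\theta\|^2\longrightarrow0 .
\]
The second term is a nonnegative quadratic in $\theta$ with leading term $\|\theta\|^2$ and eventually bounded coefficients. Take limits along one ultrafilter that refines $\sigma\to\infty$. The limits $Q_\Theta(\theta)=\lim R_\sigma(\theta;\Theta)$ satisfy the hypotheses of Proposition~\ref{prop:quadratic}, so $A\ge d+1$.
\end{proof}

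\begin{proof}[Proof of Theorem~\ref{thm:slow}]
By scaling, let $\sigma=1$. For bounded $d$, the claim follows from $M_1(\Theta)\ge c\min\{r^2,1\}$, so we take $d$ large. Put $V=2\sup_{\tau\in[1,2]}\Rbar_\tau(\Theta)$. We may assume that $V\le d/100$, since otherwise we are done. Any set contained in a ball of radius $r$ lies in a translate of $\Theta$. By $d^{-2}$-monotonicity, its risk at each of its points is at most $V$, at every level in $[1,2]$.

Let $\rho_j=r/4+jb\delta$, so that $\rho_J\le r/2$. The function $\theta\mapsto R_\tau(\theta+x;\Theta(\rho,\omega)+x)$ is the risk function of the estimator $y\mapsto\hat\theta_{\Theta(\rho,\omega)+x}(y+x)-x$. Apply Lemma~\ref{lem:spread}(i) to this estimator and average over $x$ and $\omega$. For $1\le j\le J$ this gives
\[
F_{\tau_j}(\rho_{j-1},\delta)\ge F_{\tau_{j-1}}(\rho_{j-1},0)+d\delta^2/2-2V/d .
\]
Combining it with Proposition~\ref{prop:recenter} at level $\tau_j$,
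\begin{equation}\label{eq:gain}
F_{\tau_j}(\rho_j,0)\ge F_{\tau_{j-1}}(\rho_{j-1},0)+d\delta^2/4-4V/d .
\end{equation}
Sum over $j$, and use $0\le F\le V$ and $J\le d$. We obtain $5V\ge Jd\delta^2/4$. By \eqref{eq:parameters},
\[
Jd\delta^2\ge\frac12\min\Big\{\frac{rd\delta}{4b},\ d,\ d^2\delta^2\Big\}
\ge c\min\Big\{r\sqrt d,\ d,\ r^2\sqrt{d/\log d}\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Again let $\sigma=1$ and take $d$ large. Replacing $r$ by $\min\{r,1\}$ does not change the claimed bound, so assume $r\le1$. Put $V=2\Rbar_1(\Theta)$. We may assume that $V\le1/100$. Repeat the preceding proof with every noise level equal to $1$, and with Lemma~\ref{lem:spread}(ii) in place of (i). Then \eqref{eq:gain} still holds, and $V\ge cJd\delta^2\ge c\,r^2\sqrt{d/\log d}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
(i) The lower bound is Theorem~\ref{thm:slow}, because $r^2\sqrt{d/\log d}\ge\sigma r\sqrt d$. For the upper bound, use Proposition~\ref{prop:farthest} with $\Pi=I$ if $r\le\sigma\sqrt d$, and with $\Pi=0$ otherwise.

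(ii) The ellipsoid contains a ball of radius $n^{1/2-\alpha}$. For $\alpha<1/2$, Theorem~\ref{thm:slow} therefore gives a lower bound of order $n^{1-\alpha}$. For $\alpha>1/2$ we use the minimax lower bound. For the upper bounds, let $\Pi$ delete the first $k=\lfloor n^{1/(2\alpha+1)}\rfloor$ coordinates. Then
\[
\diam(\Pi\mathcal E_\alpha)^2\le4nk^{-2\alpha}\lesssim k,\qquad
w(\Pi\mathcal E_\alpha)^2\le n\sum_{k<j\le n}j^{-2\alpha}.
\]
The width is $O(k)$ if $\alpha>1/2$. It is $O(n^{1-\alpha})$ if $\alpha<1/2$, and in that case $k\le n^{1-\alpha}$. Now apply Proposition~\ref{prop:farthest}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Restrict the procedure to subsets of $\R^k\times\{0\}$. The last $d-k$ coordinates of $Y$ are then pure noise, and can be simulated. Replace an output $(X',X'')\in\R^k\times\R^{d-k}$ by $X'+\|X''\|\xi$. This gives a procedure in dimension $k$ with the same risks. If it were $k^{-2}$-monotone, Theorem~\ref{thm:known}, applied to a ball of radius $r=\sigma(\log k/k)^{1/4}$, would give $c\sigma^2\le Ar^2$. This is false when $C$ is large.
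\end{proof}

\subsection{Proofs of results in Section~\ref{sec:diverging}}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
Assume that $\sup_xQ_{B(x,1)}(x)<\infty$. Write $Q_\Theta(\theta)=\|\theta-m_\Theta\|^2+v_\Theta$ with $v_\Theta\ge0$. Then $Q_{B(x,1)}$ is bounded on $B(x,1)$, uniformly in $x$. By monotonicity, $m_{\Theta+x}-x$ and $v_{\Theta+x}$ are bounded in $x$ for each $\Theta$. We may therefore replace $Q_\Theta(\theta)$ by $\Av_xQ_{\Theta+x}(\theta+x)$. This preserves the hypotheses, does not increase either supremum, and ensures that
\begin{equation}\label{eq:equivariant}
m_{\Theta+z}=m_\Theta+z\qquad\text{for all }z\in\R^d.
\end{equation}
It now suffices to show that $s_{B(0,1)}\ge d$. Indeed $Q_{B(0,1)}(0)=s_{B(0,1)}$, and the average of $Q_{B(0,1)}(\pm e_1)$ is $1+s_{B(0,1)}$.

Fix a small $\beta>0$ and put $\rho_0=1/(1+\beta)$. Choose unit vectors $u_1,\dots,u_k$ such that the polytope $\{x:\ip x{u_i}\le1\ \forall i\}$ lies in $B(0,1+\beta)$. For $h\in(0,\rho_0)^k$, the set $\{x:\ip x{u_i}\le h_i\ \forall i\}$ lies in $B(0,1)$ and contains $B(0,\min_ih_i)$. Denote its coefficients by $m(h)$ and $s(h)$. Then $0\le s(h)\le s_{B(0,1)}$ and $\|m(h)\|^2\le s(h)$. If $h\le h'$ coordinatewise and $\min_ih_i\ge\rho$, monotonicity on $B(0,\rho)$ gives
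\begin{equation}\label{eq:cost}
s(h')-s(h)\ge2\rho\,\|m(h')-m(h)\| .
\end{equation}
In particular $s$ and $s+2\rho\ip m{e_l}$ are coordinatewise nondecreasing on $(\rho,\rho_0)^k$, for every $\rho>0$. So $s$ and $m$ are Lebesgue measurable.

Let $\tilde s(h)$ and $\tilde m(h)$ be the averages of $s(h+g)$ and $m(h+g)$ against a smooth density for $g$ supported in $(0,\beta)^k$. These functions are smooth on $(0,\rho_0-\beta)^k$ and satisfy \eqref{eq:cost}. Hence $\partial_i\tilde s\ge2\rho\|\partial_i\tilde m\|$ at $h=\rho\mathbf 1$.

Translating a polytope by $z$ adds $\ip z{u_i}$ to $h_i$. Differentiating \eqref{eq:equivariant} therefore gives $\sum_i\ip z{u_i}\,\partial_i\tilde m=z$ for all $z$. Taking the trace, $\sum_i\ip{u_i}{\partial_i\tilde m}=d$. Consequently
\[
\frac{\mathrm d}{\mathrm d\rho}\tilde s(\rho\mathbf 1)=\sum_i\partial_i\tilde s\ge2\rho\sum_i\|\partial_i\tilde m\|\ge2\rho d .
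\]
Integrating gives $s_{B(0,1)}\ge d(\rho_0-\beta)^2$. Let $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sliced}]
Since $d\int uu^\top du=I$, for every $\theta\in\R^d$ we have
\[
d\int\big(t_u(y)-\ip u\theta\big)^2du=\|m(y)-\theta\|^2+v(y).
\]
Taking $\theta=m(y)$ shows that $v(y)\ge0$. The right side is the expected loss given $Y=y$.

Let $\theta\in\Theta$, and let $h\ge0$ be the support function of $\Theta-\theta$. Then $t_u(Y)-\ip u\theta$ is $\sigma\ip uZ$ clipped to the interval $[-h(-u),h(u)]$. Its square increases with $\Theta$, which proves monotonicity. Its mean square is at most $\sigma^2$, and also at most $\{h(u)^2+h(-u)^2\}/2$. If $\Theta\subseteq B(o,r)$, then $h(u)\le r+\ip u{o-\theta}$. Hence $d\int h^2\,du\le dr^2+\|o-\theta\|^2\le(d+1)r^2$.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:finite}}

Lemma~\ref{lem:design} is proved in Appendix~\ref{app:design}.

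\begin{proof}[Proof of Proposition~\ref{prop:farthest}]
We have $v\ge0$ because $a_\Theta\in\Pi\Theta$. The risk equals $k\sigma^2+\|\Pi\theta-a_\Theta\|^2+\E v(Y)$. Expanding the squares in $v$ removes $a_\Theta$ and leaves
\[
R_\sigma(\theta;\Theta)=k\sigma^2+\E\max_{x\in\Theta}\big\{\|\Pi(\theta-x)\|^2+2\sigma\ip Z{\Pi(\theta-x)}\big\}.
\]
This increases with $\Theta$ and obeys the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $X$ denote the estimator.

(i) Write $\tau=\tau_{j-1}\in[1,\sqrt2]$, and let $\E_\tau$ denote expectation when $Y\sim N(0,\tau^2I_d)$. Let $G$ be the event $\{\|Y\|\le4\sqrt d\}$. Apply Lemma~\ref{lem:design}(c) with $x=X$ and integrate over $\|y\|\le4\sqrt d$:
\[
\avg R_{\tau_j}(\delta\zeta_i)\ge\Big(1-\frac1d\Big)\,
\E_\tau\bigg[\Big(\|X\|^2-\frac{2\delta^2}{\tau^2}\|X\|\|Y\|+\frac{d\delta^2\tau_j^2}{\tau^2}\Big)\mathbf 1_G\bigg].
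\]
Outside $G$ we have $\phi_\tau/\phi_2\le2^de^{-\|y\|^2/8}\le1/d$. Since $R_2(0)\le V$, the first term contributes at least $R_\tau(0)-V/d$. By Cauchy--Schwarz, the second is at most $2\delta^2\sqrt{Vd}\le0.2\,d\delta^2$ in absolute value. The third contributes at least $0.9\,d\delta^2$ for large $d$. The claim follows because $R_\tau(0)\le V$.

(ii) Let $\|\theta\|\le1/2$, and let $\E_1$ denote expectation when $Y\sim N(0,I_d)$. We may assume that $R_1(\pm\theta)<\infty$. A change of measure gives
\[
\frac{R_1(\theta)+R_1(-\theta)}2=e^{-\|\theta\|^2/2}\,\E_1\big[(\|X\|^2+\|\theta\|^2)\cosh\ip\theta Y-2\ip X\theta\sinh\ip\theta Y\big].
\]
We have $\cosh\ge1$ and $\E_1\sinh^2\ip\theta Y=(e^{2\|\theta\|^2}-1)/2\le2\|\theta\|^2$. Since $R_1(0)\le1/100$, the right side is at least
\[
e^{-\|\theta\|^2/2}\big\{R_1(0)+0.7\|\theta\|^2\big\}\ge R_1(0)+0.6\|\theta\|^2 .
\]
Take $\theta=\delta\zeta_i$, which has norm at most $r/50$. Average over $i$, using the symmetry of the list and $\avg\|\zeta_i\|^2\ge0.9\,d$.
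\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
We write each risk function as a mixture of functions from one small family. Put $\lambda=t/\delta\in[0,1]$, and for $a\in\R^d$ define
\[
H(a)=\avg e^{\ip a{\zeta_i}},\qquad g_i(a)=\frac{e^{\lambda\ip a{\zeta_i}}}{H(2a)} .
\]
The function $H$ is even and convex, with $H(0)=1$. Hence
\[
\avg g_i(a)^2=\frac{H(2\lambda a)}{H(2a)^2}\le1 .
\]
In particular $g_i\le\sqrt N$. Since $\|\nabla\log g_i\|\le6\sqrt d$, each $g_i$ is $6\sqrt{dN}$-Lipschitz. By Lemma~\ref{lem:design}(a) and symmetry, $\max_l\ip a{\zeta_l}\ge0.9\|a\|$. So $g_i(a)\le Ne^{-0.9\|a\|}$, which is at most $1/N$ when $\|a\|\ge3\log N$.

Take a net of $B(0,3\log N)$ with mesh $(6\sqrt d\,N^{3/2})^{-1}$ and at most $N^{2d}$ points. Every vector $(g_i(a))_i$ is within $1/N$, in each coordinate, of zero or of its value at a net point. For any fixed $f\in[-1,1]^N$, the maximal inequality for finitely many sub-Gaussian variables therefore gives
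\begin{equation}\label{eq:maximal}
\E_\omega S(f)\le C\sqrt{\frac{d\log N}N},\qquad S(f):=\sup_a\Big|\avg\omega_if_ig_i(a)\Big| .
\end{equation}

Now let $p(y)=\avg\phi_\tau(y-2\delta\zeta_i)$ and $\beta_i=\exp(-t^2\|\zeta_i\|^2/2\tau^2)\in(0,1]$. With $a=\delta y/\tau^2$,
\[
\phi_\tau(y-t\zeta_i)=p(y)\,\kappa(y)\,\beta_i\,g_i(a),\qquad
\kappa(y):=\frac{\phi_\tau(y)H(2a)}{p(y)}\le e^{8d\delta^2}\le d^{1/1000}.
\]
Let $S$ be the sum of $S(f)$ over the $d+2$ vectors $f$ with entries
\[
\beta_i,\qquad \frac{\beta_i\ip{\zeta_i}{e_l}}{2\sqrt d}\quad(1\le l\le d),\qquad \frac{\beta_i\|\zeta_i\|^2}{4d}.
\]
For any $x\in\R^d$, the vector $(\beta_i\|x-t\zeta_i\|^2)_i$ is a linear combination of these, with coefficients at most $2\|x\|^2+4d\delta^2$ in absolute value. So if $R\in\mathcal R$ is the risk function of $X$, then
\[
\Big|\avg\omega_iR(t\zeta_i)\Big|\le d^{1/1000}\,S\;\E_{Y\sim p}\big[2\|X\|^2+4d\delta^2\big].
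\]
The assumption $R(2\delta\zeta_i)\le V$ gives $\E_{Y\sim p}\|X\|^2\le2V+32d\delta^2$. The variable $S$ does not depend on $R$, and $\E_\omega S\le Cd^{-7/2}\sqrt{\log d}$ by \eqref{eq:maximal}. The claim follows for large $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recenter}]
For $\theta\in\Theta$, with $\Theta$ inside a ball of radius $r$, put $\tilde R(\theta;\Theta)=\Av_xR_\tau(\theta+x;\Theta+x)$. This lies in $[0,V]$, is $d^{-2}$-monotone, and is unchanged when $\theta$ and $\Theta$ are translated together.

Let $\omega^{i+}$ and $\omega^{i-}$ be $\omega$ with its $i$th entry set to $1$ and to $-1$. Since $-\ip u{\zeta_i}\le b+(|\ip u{\zeta_i}|-b)_+$, for $r/4\le\rho\le r/2-b\eps$ we have
\[
\Theta(\rho,\omega^{i-})\subseteq\Theta(\rho+b\eps,\omega^{i+})+\eps\zeta_i .
\]
For $t\in[\eps,\delta]$, the point $t\zeta_i$ lies in the smaller set by \eqref{eq:sandwich}. Monotonicity and translation invariance give
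\begin{equation}\label{eq:step}
\tilde R\big(t\zeta_i;\Theta(\rho,\omega^{i-})\big)\le\tilde R\big((t-\eps)\zeta_i;\Theta(\rho+b\eps,\omega^{i+})\big)+V/d^2 .
\end{equation}
For any function $f$ on $\{-1,1\}^N$ we have $\E_\omega f(\omega^{i\pm})=\E_\omega[(1\pm\omega_i)f(\omega)]$. Averaging \eqref{eq:step} over $i$ and $\omega$ therefore yields
\[
F_\tau(\rho,t)-E(\rho,t)\le F_\tau(\rho+b\eps,t-\eps)+E(\rho+b\eps,t-\eps)+V/d^2,
\]
where
\[
E(\rho,t)=\E_\omega\Av_x\avg\omega_iR_\tau\big(t\zeta_i+x;\Theta(\rho,\omega)+x\big).
\]
By \eqref{eq:sandwich}, the function $\theta\mapsto R_\tau(\theta+x;\Theta(\rho,\omega)+x)$ belongs to the class $\mathcal R$ of Lemma~\ref{lem:signs} for every $x$ and $\omega$. Hence $|E(\rho,t)|\le(V+d\delta^2)/d^3$.

Apply the resulting inequality $d$ times, starting from $t=\delta=d\eps$. The radius increases by $b\delta$, and $t$ decreases to $0$. The total error is at most $2(V+d\delta^2)/d^2+V/d\le\delta^2+2V/d$.
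\end{proof}

\section{Conclusion}

Risk reversal cannot be removed by choosing a better estimator. It occurs for every procedure that respects the constraint in dimension at least two, and for every rate-optimal procedure in high dimension. A procedure that avoids it without using $\sigma$ pays a factor $d+1$ in the diverging-noise limit, and pays the slow rate on wide balls and on rough Sobolev classes. One can still ask for a monotone risk \emph{bound}. The means of \eqref{eq:sliced} and \eqref{eq:farthest} given $Y$, projected onto $\Theta$, are constraint-respecting estimators with such bounds.

We have not settled the following questions. When $\sigma$ is known, our results place the price of monotonicity between $c\sqrt{d/\log d}$ and $Cd$, and we do not know its order, or whether the slow Sobolev rate persists. For balls with $r<\sigma\sqrt{\log d}$, our bounds match only in the limit $r/\sigma\to0$. Finally, Theorem~\ref{thm:slow} sees a convex set only through its inradius, and a description of $M^\uparrow_\sigma(\Theta)$ for general $\Theta$ remains open.

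\appendix
\section{Construction of the test directions}\label{app:design}

We use the standard bounds on the singular values of an $n\times d$ standard Gaussian matrix with $n\ge d$. The largest exceeds $\sqrt n+\sqrt d+t$ with probability at most $e^{-t^2/2}$, and the smallest falls below $\sqrt n-\sqrt d-t$ with probability at most $e^{-t^2/2}$ \citep[Theorem~II.13]{DS}. We also use the following bound. For i.i.d.\ nonnegative variables $U_i$, the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives
\begin{equation}\label{eq:lower-tail}
\mathbb P\Big(\frac1n\sum_{i=1}^nU_i\le\E U_1-t\Big)\le\exp\Big(-\frac{nt^2}{2\E U_1^2}\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
Let $n=d^{10}$. Take independent standard Gaussian vectors $Z_1,\dots,Z_n$ together with their negatives. We show that each property holds with probability tending to one as $d\to\infty$, uniformly in $r$.

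Property (a) follows from $\mathbb P(\|Z_1\|>2\sqrt d)\le e^{-d/2}$ and from the bound on the smallest singular value with $t=\sqrt d$.

If (b) fails, some $d$ of the $Z_i$ form a matrix of norm greater than $b\sqrt d\ge2\sqrt d+2\sqrt{d\log N}$. A union bound over subsets shows that this has probability at most $N^d\cdot N^{-2d}$.

For (c), it suffices by symmetry to treat the average over $Z_1,\dots,Z_n$. Fix $j$, and write $\tau=\tau_j$ and $\tau_+=\tau_{j-1}$, so that $\tau_+^2=\tau^2+\delta^2$. Let $(v,v_0)\in\R^{d+1}$ be the unit vector proportional to $(x,\delta\sqrt d)$, and define
\[
L(z)=\frac{\phi_\tau(y-\delta z)}{\phi_{\tau_+}(y)},\qquad
U(z)=\Big\|v-\frac{v_0z}{\sqrt d}\Big\|^2L(z).
\]
Tilting the standard Gaussian law by $L$ gives $N(\delta y/\tau_+^2,(\tau^2/\tau_+^2)I_d)$. Therefore
\begin{equation}\label{eq:mean}
\E U(Z)=\Big\|v-\frac{v_0\delta y}{\tau_+^2\sqrt d}\Big\|^2+\frac{v_0^2\tau^2}{\tau_+^2}.
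\end{equation}
After division by $(\|x\|^2+d\delta^2)\phi_{\tau_+}(y)$, property (c) reads $\frac1n\sum_iU(Z_i)\ge(1-1/d)\E U(Z)$. Since $\delta\to0$ and $\|y\|\le4\sqrt d$, we have $\E U(Z)\ge1/2$.

Next, $L(z)\le\exp(d\delta^2/2+\delta\ip yz/\tau^2)$. Thus $\E L(Z)^4\le e^{130d\delta^2}\le d$, and Cauchy--Schwarz gives $\E U(Z)^2\le C\sqrt d\le d$. By \eqref{eq:lower-tail}, for fixed $(v,v_0,y)$ the empirical mean falls more than $1/(4d)$ below $\E U(Z)$ with probability at most $\exp(-d^7/32)$.

For $\|z\|\le2\sqrt d$ we have $L(z)\le\exp(C\sqrt{d\log d})$ and $\|\nabla_y\log L(z)\|\le C\sqrt d$. So $U(z)$ is $e^d$-Lipschitz in $(v,v_0,y)$, and by \eqref{eq:mean} so is $\E U(Z)$. The parameter set has an $e^{-2d}$-net with at most $e^{Cd^2}$ points. Take a union bound over this net and over the at most $d$ values of $j$, and intersect with the event in (a). With probability tending to one, for all parameters,
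\[
\frac1n\sum_{i=1}^nU(Z_i)\ge\E U(Z)-\frac1{4d}-2e^{-d}\ge\Big(1-\frac1d\Big)\E U(Z).\qedhere
\]
\end{proof}

\end{document}
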